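# Contou-Carrère reciprocity in all dimensions over arbitrary rings, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove reciprocity for the $n$-dimensional Contou-Carrère symbol on any projective variety over a perfect field $k$, with coefficients in any artinian local ring $A$ with residue field $k$. The ring need not contain a field, and the variety need not lift to $A$. We also obtain reciprocity for proper flat families over arbitrary rings. Finally we prove a converse: if $k$ is finite or equal to $\overline{\mathbb F}_p$, the reciprocity laws are the only constraints on the symbols attached to flags. Over any perfect field, nilpotents add no constraint beyond those on the tame symbol.

## 1. Introduction

### Known results

Anderson and Pablos Romo [AP] proved that $\prod_{x\in X}\langle f,g\rangle_x=1$ for $f,g\in(k(X)\otimes_kA)^\times$. Here $X$ is a smooth complete curve over an algebraically closed field $k$, $A$ is a finite local $k$-algebra, and $\langle\,,\rangle_x$ is the Contou-Carrère symbol. The best later results known to me are the following.

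* **Curves.** Beilinson, Bloch and Esnault [BBE] treated smooth proper families over any ring. Osipov [O] recently treated proper flat families of singular curves over any ring. For arithmetic surfaces, see Liu [L].
* **Higher dimension.** Osipov and Zhu [OZ] proved reciprocity on surfaces with artinian coefficients. Gorchinskiy and Osipov [GO] developed the local symbol $\mathrm{CC}_n$. Braunling, Groechenig and Wolfson [BGW] proved reciprocity in all dimensions. These laws concern constant families $X\times_k\operatorname{Spec}A$ over a field $k$.
* **An abstract law.** Musicantov and Yom Din [MY] proved a $K$-theoretic reciprocity law over zero-dimensional bases. In higher dimension they computed its terms for regular flags over a field.
* **Converses.** For curves there are Moore's reciprocity uniqueness theorem [Mo] and the existence of differentials with prescribed residues. For higher tame symbols over finite fields the question is related to Kato's Hasse principle [KS]. I know of no converse for the Contou-Carrère symbol in dimension $\ge2$.

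Like [AP], we consider global functions. The papers [OZ] and [BGW] also allow functions from partial completions, which we do not treat.

### Definitions

Rings are commutative. Throughout, $A$ is an artinian local ring with maximal ideal $\mathfrak m$ and perfect residue field $k$. A *variety* is an integral projective $k$-scheme.

Let $F/k$ be finitely generated of transcendence degree $n$. A *lift* of $F$ is a flat $A$-algebra $L$ with $L/\mathfrak mL=F$. Lifts exist and are unique up to isomorphism (§2).

A *place* of $F$ is a sequence $v=(w_n,\dots,w_1)$. Here $F_n=F$, and $w_i$ is a normalized discrete valuation of $F_i/k$ whose residue field $F_{i-1}$ has transcendence degree $i-1$. Let $A_v$ be the lift of $F_0$; it is finite étale over $A$. A choice of local parameters in $L$ gives an expansion
$$\iota:L\to A_v((t_1))\cdots((t_n)),$$
constructed in §2. Let $\partial:K_{j+1}(C((t)))\to K_j(C)$ be the boundary map of [GO], which is functorial in the ring $C$. For $\alpha\in K_{n+j}(L)$ and $j\geq 0$, put
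$$\langle\alpha\rangle_v=\mathrm{Tr}_{A_v/A}\,\partial^n\iota_*\alpha\in K_j(A).$$
For a symbol $\alpha=\{f_0,\dots,f_n\}$ with $f_i\in L^\times$, the definition of $\mathrm{CC}_n$ in [GO] says that
$$\langle\alpha\rangle_v=N_{A_v/A}\,\mathrm{CC}_n(\iota f_0,\dots,\iota f_n)\in A^\times=K_1(A).$$
The map $\mathrm{CC}_1$ is the symbol used in [AP]; see [OZ, BGW]. A different sign convention for boundary maps would at most invert all symbols in a given dimension, which affects nothing below.

For a point $x$ of a scheme of finite type over $A$, let $\dim x$ be the dimension of its closure. A *flag ending at $y$* is a chain $\xi=(x_0,\dots,x_e=y)$ with $\dim x_i=i$ and $x_{i-1}\in\overline{\{x_i\}}$. A flag of a variety $X$ is one ending at the generic point.

A place of $k(X)$ is a *branch* of $\xi$ if its successive centres are the $x_i$. Each flag has a finite nonzero number of branches. Let $\mathcal B(X)$ be the set of all branches of all flags of $X$. For a function $c$ from $\mathcal B(X)$ to an abelian group, written multiplicatively, put
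$$c[\xi]=\prod_{v\text{ a branch of }\xi}c(v).$$

Let $\tilde X$ be the normalization of $X$. For $n\ge 1$ we have $\mathcal B(X)=\mathcal B(\tilde X)=\bigsqcup_D\mathcal B(D)$, where $D$ runs over the prime divisors of $\tilde X$. Write $c_D$ for the restriction of $c$ to $\mathcal B(D)$.

**Definition.** If $\dim X=0$, every $c$ is *reciprocal*. If $\dim X=n\ge1$, then $c$ is *reciprocal* if it has finite support and the following hold.

* **(R1)** For each chain $(x_0,\dots,x_{n-2})$ in $\tilde X$, the product of $c[\xi]$ over the flags $\xi$ of $\tilde X$ extending it is $1$. For $n=1$ the chain is empty.
* **(R2)** Each $c_D$ is reciprocal on $D$.

These are Parshin's laws, imposed on successive normalizations. They imply the usual laws on $X$: if $i<n$ and all $x_l$ with $l\ne i$ are fixed, then
$$\prod_{x_i}c[x_0,\dots,x_n]=1.\tag{1}$$
Indeed, group the branches by their centres on $\tilde X$. Then use (R1) if $i=n-1$, and (R2) with induction otherwise.

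### Results

Let $X$ be a variety of dimension $n$ and $L$ a lift of $F=k(X)$.

**Theorem A (reciprocity).** *For $\alpha\in K_{n+j}(L)$, the value $\langle\alpha\rangle_v$ is independent of the parameters, and the function $\langle\alpha\rangle:v\mapsto\langle\alpha\rangle_v$ is reciprocal on $X$. In particular, (1) holds for the symbols $N_{A_v/A}\mathrm{CC}_n(\iota f_0,\dots,\iota f_n)$.*

For example, $A$ may be $\mathbb Z/p^r$ and $X$ a singular variety with no flat lifting to $A$.

Let $c:\mathcal B(X)\to A^\times$ be a function and $T\subset\mathcal B(X)$ a finite set. We say that $(c,T)$ is *realizable* if some finite sum of symbols $\alpha\in K_{n+1}(L)$ satisfies
$$\langle\alpha\rangle[\xi]=c[\xi]\ \text{ for every flag }\xi\text{ of }X,\qquad \langle\alpha\rangle_v=c(v)\ \text{ for every }v\in T.$$

**Theorem B (converse).** *Let $c:\mathcal B(X)\to A^\times$ be reciprocal, let $T$ be finite, and let $\bar c=c\bmod\mathfrak m$.*

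1. *The pair $(c,T)$ is realizable over $A$ if and only if $(\bar c,T)$ is realizable over $k$. In particular it is realizable if $c$ takes values in $1+\mathfrak m$.*
2. *The pair $(c,T)$ is realizable if $k$ is finite. It is also realizable if $k$ is algebraically closed and the values of $\bar c$ are roots of unity.*

Thus, for $k$ finite or $k=\overline{\mathbb F}_p$, a function on flags comes from a sum of symbols *if and only if* it is $\xi\mapsto c[\xi]$ for a reciprocal $c$. On a normal surface, this condition says that the function has finite support and satisfies the laws along each curve and around each point. To see this, assign the value at each flag to one of its branches.

For the last theorem, let $\Lambda$ be any ring and $\mathcal X$ a proper, flat, finitely presented $\Lambda$-scheme. A *stratification* consists of:

* closed subsets $\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_n=\mathcal X$ with quasi-compact complements, such that the fibres of $Z_i$ have dimension $\le i$;
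* a partition of each $Z_i\setminus Z_{i-1}$ into finitely many open and closed subsets, the *strata of level $i$*.

Let $\sigma=(\sigma_0,\dots,\sigma_n)$ consist of one stratum of each level. Let $f=(f_0,\dots,f_n)$ be units on the open subscheme $\sigma_n$.

**Theorem C (arbitrary families).** *There is a unique rule attaching a unit $\langle f\rangle_\sigma\in\Lambda^\times$ to all such data that commutes with base change and has the following property. If $\Lambda=A$ is artinian local with perfect residue field, then*
$$\langle f\rangle_\sigma=\prod_{\xi:\ x_i\in\sigma_i\ \forall i}\ \ \prod_{v\text{ a branch of }\xi}\langle\{f_0,\dots,f_n\}\rangle_v.\tag{2}$$
*For each $i<n$, with the other strata fixed, it satisfies $\prod_{\sigma_i}\langle f\rangle_\sigma=1$.*

In (2), the ring $\mathcal O_{\mathcal X,x_n}$ is a lift of $k(x_n)$ when the closed fibre is reduced at $x_n$. In general it is finite free over such a lift, and one first transfers the symbol to that lift.

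The new results are Theorem A in mixed characteristic, Theorem B, and Theorem C for nonconstant families and moving strata, all for $n\ge2$.

Deducing reciprocity from $d^2=0$ is the method of [MY]; compare also [BGW]. The additional step is to identify the resulting terms with $\mathrm{CC}_n$ at arbitrary singular flags. Dévissage is unavailable over $A$, and normalizations need not lift, so we make this identification by a birational argument (§3).

## 2. Lifts and expansions

We use the nonconnective $K$-theory of perfect complexes, with its localization, excision and continuity theorems [TT, §7].

Let $\bar t_1,\dots,\bar t_n$ be a separating transcendence basis of $F$. Let $A(t)$ be the localization of $A[t_1,\dots,t_n]$ at the prime generated by $\mathfrak m$. Étale algebras lift uniquely along nilpotent thickenings, so $F$ lifts to a finite étale $A(t)$-algebra.

Conversely, let $L$ be any lift, and choose $t_i\in L$ above $\bar t_i$. Then $L$ is finite over $A(t)$ by Nakayama's lemma, flat by the fibrewise criterion, and unramified. Hence lifts are artinian local and formally smooth over $A$. Any two are isomorphic by an isomorphism inducing the identity on $F$.

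We also use the standard fact that a smooth affine integral $k$-scheme $U$ lifts to a smooth $A$-algebra $B$. The localization $B_{\mathfrak mB}$ is then a lift of $k(U)$.

### Orders

Let $w$ be a discrete valuation of $F/k$ whose residue field $F'$ has transcendence degree $n-1$. Its ring $\mathcal O_w$ is essentially of finite type over $k$. An *order at $w$* is a local subalgebra $R\subset L$, flat and essentially of finite type over $A$, with $R/\mathfrak mR=\mathcal O_w$.

If $t\in R$ lifts a uniformizer, then $R[1/t]=L$ and $L'=R/tR$ is a lift of $F'$. By formal smoothness there is an $A$-algebra section $L'\to\hat R=\varprojlim R/t^r$. It identifies $\hat R$ with $L'[[t]]$. We obtain
$$\delta:K_{j+1}(L)\xrightarrow{\partial_R}K_j(R\text{ on }t)\cong K_j(L'[[t]]\text{ on }t)\longrightarrow K_j(L'),$$
where the last map is restriction of scalars.

For $j\ge0$, the group with supports is $K_j$ of the exact category of finite free $L'$-modules with a nilpotent endomorphism $t$ [W, II.7, V.7]. The map $\delta$ is the composite of $K_{j+1}(L)\to K_{j+1}(L'((t)))$ with the map $\partial$ of [GO].

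**Lemma 1.**

1. *If $\alpha$ comes from $K_*(R)$, then $\delta\alpha=0$.*
2. *For $b_i\in R^\times$, we have $\delta\{b_1,\dots,b_r,t\}=\pm\{b_1\bmod t,\dots,b_r\bmod t\}$, with a sign depending only on $r$.*
3. *Given $g_1,\dots,g_r\in L^\times$, there is $M$ such that $\delta\{u,g_1,\dots,g_r\}=0$ for all $u\in1+t^MR$.*

*Proof.* Part 1 is exactness of the localization sequence. The map $\partial_R$ is $K_*(R)$-linear up to sign, and $\partial_R\{t\}=\pm[R/t]$. This gives part 2.

For part 3 we may assume $r\ge1$. Put $\gamma=\partial_R\{g_1,\dots,g_r\}$. The category of nilpotent endomorphisms is the filtered union of the exact categories on which $t^M=0$, so $\gamma$ comes from one of them. On that category, the action of finite free $R$-modules factors through $R/t^M$. Hence $\{u\}\cdot\gamma=0$ if $u\equiv1\bmod t^M$. ∎

### Construction of orders and of $\iota$

Choose $t_1,\dots,t_{n-1}\in L$ specializing to a separating transcendence basis of $F'$, and choose $t_n$ above a uniformizer of $w$. Then $\mathcal O_w$ is essentially étale over $k[t_1,\dots,t_n]_{(t_n)}$. It lifts to an essentially étale algebra $R$ over $A[t_1,\dots,t_n]_{(\mathfrak m,t_n)}$.

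Uniqueness of étale lifts identifies $R[1/t_n]$ with $L$, so $R$ is an order. By étaleness there is a unique section $L'\to\hat R$ that is linear over $A[t_1,\dots,t_{n-1}]$.

*Local parameters* at a place $v$ are elements $t_i\in L$ such that $t_i$ specializes to a uniformizer of $w_i$. By induction on $i$, the images of $t_1,\dots,t_i$ form a separating transcendence basis of $F_i$. So the construction applies repeatedly, and iterating $L\to L'((t_n))$ defines $\iota$. Functoriality of $\partial$ gives
$$\langle\alpha\rangle_v=\mathrm{Tr}_{A_v/A}\,\delta_1\cdots\delta_n\alpha,\tag{3}$$
where $\delta_i$ is the map $\delta$ at $w_i$.

## 3. Intrinsic residues at places

### Residues along flags

Let $Y$ be a flat separated $A$-scheme of finite type. Put $K_j(Y,y)=K_j(\mathcal O_{Y,y}\text{ on }y)$. Filtering perfect complexes by the dimension of their support gives a complex [TT, Ba]
$$\cdots\xrightarrow d\bigoplus_{\dim y=1}K_{j+1}(Y,y)\xrightarrow d\bigoplus_{\dim y=0}K_j(Y,y).$$
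The component $d_{y,x}$ vanishes unless $x\in\overline{\{y\}}$. In that case it is the localization boundary for complexes over $\mathcal O_{Y,x}$ supported on $\{x,y\}$.

By flatness, $R\Gamma$ gives a map $\epsilon$ from the last term to $K_j(A)$. If $Y$ is proper, then $R\Gamma$ preserves all perfect complexes, so $\epsilon d=0$. For a flag $\xi=(x_0,\dots,x_e)$ put
$$\partial_\xi=\epsilon\,d_{x_1,x_0}\cdots d_{x_e,x_{e-1}}.$$
This map is unchanged when $Y$ is replaced by an open neighbourhood of $x_0$.

Let $g:Y\to Y'$ be a proper morphism of such schemes, and suppose that $Rg_*$ preserves perfect complexes. It respects the filtrations, so it induces a map of the above complexes commuting with $\epsilon$.

If $E$ has support of dimension $\le i$ and $\dim x'=i$, then $(Rg_*E)_{x'}=\bigoplus E_x$, the sum being over the $i$-dimensional points $x$ above $x'$. Thus the only nonzero components of $g_*$ are restrictions of scalars between points of equal dimension. If $\dim y=\dim g(y)$ and $\xi'$ ends at $g(y)$, it follows that
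$$\partial_{\xi'}\,g_*=\sum_{\xi\text{ ends at }y,\ g(\xi)=\xi'}\partial_\xi\qquad\text{on }K_*(Y,y).\tag{4}$$

We will use the following criterion.

**(P)** *Let $O$ be a local ring of a smooth $A$-scheme. A bounded complex $E$ of finite $O$-modules that has finite Tor-dimension over $A$ is perfect.*

Indeed, $E\otimes^{\mathbf L}_OO/\mathfrak mO=E\otimes_A^{\mathbf L}k$ is bounded, and $O/\mathfrak mO$ is regular. So the derived fibre of $E$ at the closed point is bounded.

### Charts

Let $R$ be any noetherian local $A$-algebra whose residue field $F$ is finitely generated over $k$, of transcendence degree $e$. Let $K^A_*(R)$ be the $K$-theory of complexes of $R$-modules with total cohomology of finite length and finite Tor-dimension over $A$. If $R$ is $A$-flat, perfect complexes supported at the closed point have these properties. We use the resulting map to $K_*^A(R)$ without further notation.

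A *chart* is an $A$-morphism $\varphi:\operatorname{Spec}R\to P$ to a product of projective spaces over $A$, such that the image $y$ of the closed point has dimension $e$. Then $F/k(y)$ is finite. By (P), restriction of scalars gives
$$\varphi_*:K^A_*(R)\to K_*(P,y).$$
Every $k$-morphism $\operatorname{Spec}F\to P_k$ lifts to $\operatorname{Spec}R$, by lifting homogeneous coordinates.

By the valuative criterion, a place $v$ of $F$ has a sequence of centres $\varphi(v)=(x_0,\dots,x_e)$, with $\dim x_i\le i$. If this sequence is a flag, we call $v$ a branch of it.

Every flag ending at $y$ has a finite nonzero number of branches. Indeed, the local ring of $\overline{\{y\}}$ at $x_{e-1}$ is one-dimensional. The valuation rings of $F$ dominating it are the finitely many localizations at maximal ideals of its integral closure in $F$. Their residue fields are finite over $k(x_{e-1})$, and we conclude by induction.

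We say that $\varphi$ *isolates* $v$ if $\varphi(v)$ is a flag whose only branch is $v$.

**Lemma 2.** *Any finitely many places are isolated by a common chart.*

*Proof.* If $\varphi$ isolates $v$, so does $(\varphi,\psi)$ for any $\psi$. So it suffices to treat one place $v$.

A list of elements of $F$ gives a map to a power of $\mathbb P^1$. Every element of $F_i$ is a successive specialization of an element of $F$. Choose a list whose specializations include a transcendence basis of each $F_i$. Then $\varphi(v)$ is a flag.

Let $v'$ be one of its finitely many other branches, and let $i$ be the largest index with $w_i\neq w_i'$. Some element of $F_i$ is regular at $w_i$ and has a pole at $w'_i$. Adding a preimage of it to the list separates $v'$ from $v$ and creates no new branches. ∎

**Proposition 3.** *There are unique maps $\partial_v^R:K^A_{e+j}(R)\to K_j(A)$, indexed by the places of $F$, such that*
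$$\partial_\xi\,\varphi_*=\sum_{v\text{ a branch of }\xi}\partial^R_v\tag{5}$$
*for every chart $\varphi$ and every flag $\xi$ ending at $y$. They have the following properties.*

1. *If a local $A$-homomorphism $R\to R'$ induces an isomorphism of residue fields, then $\partial_v^{R'}=\partial_v^R\circ\mathrm{res}$, where $\mathrm{res}$ is restriction of scalars.*
2. *If $R=\mathcal O_{Y,y}$ with $Y$ as above, then $\partial_\xi=\sum_v\partial_v^R$ on $K_*(Y,y)$. The sum is over the branches of $\xi$.*
3. *If $e=0$, then $\partial_v^R$ is restriction of scalars to $A$.*

*Proof.* Let $v_1,\dots,v_r$ be the branches of $\xi$. Let $\psi$ be a chart isolating them, and put $\chi=(\varphi,\psi)$. The sequences $\chi(v_i)$ are distinct flags, since their projections $\psi(v_i)$ are.

Consider flags ending at the image of the closed point under $\chi$. Each has a branch. Hence those mapping onto $\xi$ are exactly the $\chi(v_i)$, and the only one mapping onto $\psi(v_i)$ is $\chi(v_i)$. Applying (4) to both projections gives
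$$\partial_\xi\varphi_*=\sum_i\partial_{\chi(v_i)}\chi_*=\sum_i\partial_{\psi(v_i)}\psi_*.$$
The case $r=1$ shows that $\partial_v^R:=\partial_{\psi(v)}\psi_*$ is independent of the isolating chart $\psi$. The general case is (5). Uniqueness follows from Lemma 2.

For part 1, a chart of $R$ isolating $v$ gives by composition a chart of $R'$ isolating $v$.

For part 2, embed an affine neighbourhood of $x_0$ as a closed subscheme of $\mathbb A^N_A\subset\mathbb P^N_A$. Pushforward along this closed immersion preserves perfect complexes, by (P). Now apply (4) and (5).

Part 3 is the definition of $\epsilon$. ∎

**Proposition 4.** *Let $L$ be a lift of $F$. Let $R$ be any order at $w$, with any choice of $t$ and of section $L'\to\hat R$. For every place $v'$ of the residue field $F'$,*
$$\partial^L_{(w,v')}=\partial^{L'}_{v'}\circ\delta\qquad\text{on }K_*(L).$$

*Proof.* Choose a chart $\varphi$ of $R$ isolating $v'$. Since $R$ is essentially of finite type, we may add coordinates so that $\mathcal O_{P,x}\to R$ is surjective, where $x$ is the image of the closed point.

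Let $y$ be the image of $\operatorname{Spec}L$. The local ring of the reduced scheme $\overline{\{y\}}$ at $x$ is $\mathcal O_w$. Hence $\varphi$ restricts to a chart of $L$, and $(w,v')$ is the only branch of the flag $(\varphi(v'),y)$.

By (P), restriction of scalars takes perfect $R$-complexes to perfect $\mathcal O_{P,x}$-complexes supported on $\{x,y\}$. It gives a map of localization sequences, so $d_{y,x}\varphi_*=\varphi_*\partial_R$. Therefore
$$\partial^L_{(w,v')}\alpha=\partial^R_{v'}(\gamma),\qquad\text{where }\gamma=\partial_R\alpha.$$

Let $\hat\gamma$ be the base change of $\gamma$ to $\hat R$. Restricting its scalars to $R$ gives back $\gamma$, because completion does not change complexes with cohomology of finite length. Restricting its scalars to $L'$ gives $\delta\alpha$. Proposition 3(1), applied to $R\to\hat R$ and to $L'\to\hat R$, now gives
$$\partial^R_{v'}(\gamma)=\partial^{\hat R}_{v'}(\hat\gamma)=\partial^{L'}_{v'}(\delta\alpha).\qquad∎$$

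## 4. Proof of Theorem A

Formula (3), Proposition 4 and Proposition 3(3) show that
$$\langle\alpha\rangle_v=\partial^L_v\alpha.\tag{6}$$
So the symbol is independent of the parameters. Moreover, for *any* order at $w$ and any section,
$$\langle\alpha\rangle_{(w,v')}=\langle\delta\alpha\rangle_{v'}.\tag{7}$$

We prove reciprocity by induction on $n$. We may assume that $n\ge1$ and that $X$ is normal. Condition (R2) follows from (7) and the induction hypothesis.

For finiteness of the support, choose a smooth affine dense open $U\subset X$ and a smooth lift $B$ of $\mathcal O(U)$. Identify $B_{\mathfrak mB}$ with $L$. After shrinking $U$, the class $\alpha$ comes from $K_*(B)$.

If a prime divisor $D$ meets $U$, the localization $B_D$ at its generic point is an order. Then $\delta\alpha=0$ by Lemma 1(1). Only finitely many divisors miss $U$, and each contributes a finite support by induction.

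For (R1), embed $X$ in $\mathbb P^N_k$ and lift its generic point to a chart $\varphi:\operatorname{Spec}L\to\mathbb P^N_A$. By (5) and (6),
$$\langle\alpha\rangle[\xi]=\partial_\xi\varphi_*\alpha$$
for every flag $\xi$ of $X$. The sum over $x_{n-1}$ vanishes because $d^2=0$ if $n\geq2$, and because $\epsilon d=0$ if $n=1$. ∎

## 5. Proof of Theorem B

We prescribe the residues along all prime divisors but one. Reciprocity then forces the correct values at the flags through the remaining divisor.

**Lemma 5.** *Let $X$ be a normal variety of dimension $n\ge1$. Let $Z\subset X$ be closed of codimension $\ge2$, and let $\mathcal D$ be a finite set of prime divisors. There is a prime divisor $H\notin\mathcal D$ such that $Z\subset H$ and $X\setminus H$ is affine.*

*Proof.* Suppose first that $k$ is algebraically closed. For $n=1$, take any closed point outside $\mathcal D$.

For $n\ge2$, fix a projective embedding. The forms of a sufficiently large degree vanishing on $Z$ define an immersion of $X\setminus Z$. Let $H$ be the zero set of a general such form. It contains no member of $\mathcal D$, and $H\setminus Z$ is irreducible by Bertini's theorem [J, Théorème 6.3]. Every component of $H$ has dimension $n-1>\dim Z$, so $H$ is irreducible. Its complement is affine.

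For general perfect $k$, the scheme $X_{\bar k}$ is a disjoint union of conjugate normal varieties. Apply the previous case to one of them, with the preimages of $Z$ and $\mathcal D$. Let $H$ be the image in $X$ of the resulting divisor. In each component of $X_{\bar k}$, the complement of $H_{\bar k}$ is the intersection of a finite nonempty family of affine opens. So $X\setminus H$ is affine. ∎

### The inductive step

Both constructions below proceed by induction on $n$. Realizability on $\tilde X$ implies realizability on $X$, so assume that $X$ is normal.

For $n\ge1$, let $\mathcal D$ be the finite set of prime divisors $D$ such that $\mathcal B(D)$ meets $T$ or the support of $c$. By (R2) and induction, there are classes $\alpha_D$ realizing $(c_D,T\cap\mathcal B(D))$ for $D\in\mathcal D$. Put $\alpha_E=0$ for the other prime divisors $E$.

It suffices to find a prime divisor $H\notin\mathcal D$ and a sum of symbols $\alpha$ such that
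$$\langle\alpha\rangle_{(\mathrm{ord}_E,v')}=\langle\alpha_E\rangle_{v'}\qquad\text{for all }E\ne H,\ v'\in\mathcal B(E).\tag{8}$$
Indeed, (8) gives the required values on $T$ and at all flags not passing through $H$. Each chain $(x_0,\dots,x_{n-2})$ extends to at most one flag through $H$. Both $c$ and $\langle\alpha\rangle$ satisfy (R1), so they agree at that flag too.

### Values in $1+\mathfrak m$

Suppose that $c$ takes values in $1+\mathfrak m$. We show that $\alpha$ can be taken to be a sum of symbols whose first entry lies in $1+\mathfrak mL$.

For $n=0$ we need the norm $1+\mathfrak mL\to1+\mathfrak m$ to be surjective. On each graded piece of the $\mathfrak m$-adic filtration it is induced by the trace of $F/k$, which is surjective.

Let $n\ge1$. For $D\in\mathcal D$, choose a smooth affine dense open $D^\circ\subset D$ and a smooth $A$-algebra $C_D$ lifting $\mathcal O(D^\circ)$. Apply the induction hypothesis to the lift $L_D=(C_D)_{\mathfrak mC_D}$. Shrink $D^\circ$ so that:

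* all entries of the symbols in $\alpha_D$ are units of $C_D$;
* $D^\circ$ lies in the smooth locus of $X$ and has trivial conormal bundle.

Apply Lemma 5 to $Z=X_{\rm sing}\cup\bigcup_D(D\setminus D^\circ)$. Then $U=X\setminus H$ is smooth and affine, and $D\cap U$ is a nonempty affine open subset of $D^\circ$. Replace $C_D$ by the ring of the corresponding open subscheme. Choose a smooth lift $B$ of $\mathcal O(U)$, and identify $B_{\mathfrak mB}$ with $L$.

By additivity, it suffices to achieve (8) when the family $(\alpha_E)$ consists of one symbol
$$\{1+a,g_1,\dots,g_{n-1}\},\qquad a\in\mathfrak mC_D,\quad g_i\in C_D^\times,$$
on one divisor $D$.

By smoothness of $B$, the map $\mathcal O(U)\to\mathcal O(D\cap U)$ lifts to a homomorphism $B\to C_D$. It is surjective by Nakayama's lemma. Let $J$ be its kernel. Since $C_D$ is flat, $J/\mathfrak mJ$ is the ideal of $D\cap U$.

Choose $t\in J$ whose reduction generates the conormal module. Then $t$ generates $J$ at every point of $D\cap U$. In particular, $B_D$ is an order with $B_D/t=L_D$.

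Lift $a$ to $a'\in\mathfrak mB$ and each $g_i$ to $b_i\in B$. The $b_i$ are invertible along $D\cap U$. So the zero set of $b_1\cdots b_{n-1}t$ is the *disjoint* union of $D\cap U$ and a closed set $V(I)$. Thus $I+J=B$. For any $N$ we can choose $h\in I^N$ with $h\equiv1\bmod J$. Put
$$\beta=\{1+ha',\,b_1,\dots,b_{n-1},\,t\}.$$

We compute $\delta\beta$ at each prime divisor $E\ne H$, using the order $B_E$.

* If $E=D$, then $\delta\beta=\pm\{1+a,g_1,\dots,g_{n-1}\}$ by Lemma 1(2).
* If $E\ne D$ and $E\cap U\not\subset V(I)$, all entries of $\beta$ are units in $B_E$. So $\delta\beta=0$.
* There are finitely many $E$ with $E\cap U\subset V(I)$. For such an $E$, let $s\in B_E$ lift a uniformizer. Then $IB_E\subset(\mathfrak m,s)$. As $\mathfrak m$ is nilpotent, for any $M$ we have $h\in s^MB_E$ once $N$ is large. The other entries of $\beta$ do not depend on $N$. So $\delta\beta=0$ for large $N$, by Lemma 1(3).

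By (7), one of $\pm\beta$ satisfies (8). The class $-\beta$ is obtained by inverting the first entry, so it has the required form too. This completes the induction.

### Proof of part 1

The symbols commute with reduction modulo $\mathfrak m$. So realizability over $A$ implies realizability over $k$.

Conversely, suppose that $\bar\alpha$ realizes $(\bar c,T)$. Lift the entries of its symbols to obtain $\alpha_0\in K_{n+1}(L)$. By Theorem A, the function $c'=c/\langle\alpha_0\rangle$ is reciprocal. Its values on $T$, and all the values $c'[\xi]$, lie in $1+\mathfrak m$.

The map $A^\times\to k^\times$ has a multiplicative section. It is given by Teichmüller representatives if $\operatorname{char}k>0$, and by a coefficient field otherwise. Let $\rho:A^\times\to1+\mathfrak m$ be the resulting retraction.

Then $\rho\circ c'$ is reciprocal and takes values in $1+\mathfrak m$. It has the same values as $c'$ on $T$ and on flags. By the previous case it is realized by some $\alpha_1$. So $\alpha_0+\alpha_1$ realizes $(c,T)$.

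### Proof of part 2

By part 1 we may assume that $A=k$. By Lemma 1, $\delta$ then acts on symbols as Milnor's residue map, up to sign. We use affine vanishing in étale cohomology, an idea familiar from work on Kato's Hasse principle [KS].

If $k=\mathbb F_q$, put $N=q-1$ and $\nu=1$. If $k$ is algebraically closed, put $\nu=0$, choose $N$ invertible in $k$ such that $c$ takes values in $\mu_N(k)$, and fix a generator $\zeta$ of $\mu_N(k)$.

Put $r=n+\nu$. The norm residue theorem [V] gives an isomorphism
$$K^M_r(F)/N\cong H^r(F,\mu_N^{\otimes r}),$$
compatible with residues up to sign. To an element $\beta$ of this group, attach the function $\langle\beta\rangle$ if $\nu=1$, and $\langle\{\zeta\}\cdot\beta\rangle$ if $\nu=0$. These functions depend only on $\beta$ modulo $N$. We prove by induction that $(c,T)$ is realized by one of them.

For $n=0$ and $\nu=1$, this is surjectivity of the norm for finite fields. For $n=0$ and $\nu=0$, it follows from the choice of $\zeta$.

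Let $n\ge1$, and let $\beta_D$ be the classes given by induction. They extend to étale cohomology classes on pairwise disjoint smooth dense opens $D^\circ\subset D$. Apply Lemma 5 to $X_{\rm sing}\cup\bigcup_D(D\setminus D^\circ)$, and put $U=X\setminus H$. The Gysin sequence [Mi, VI.5] contains
$$H^r\Big(U\setminus\bigcup_{D\in\mathcal D} D,\mu_N^{\otimes r}\Big)\to\bigoplus_{D\in\mathcal D}H^{r-1}(D\cap U,\mu_N^{\otimes(r-1)})\to H^{r+1}(U,\mu_N^{\otimes r}).$$

Since $U$ is affine of dimension $n$, its cohomological dimension is at most $n+\nu=r$. This follows from Artin vanishing [Mi, VI.7] and the Hochschild–Serre spectral sequence. So the last group is zero.

We obtain a class $\beta$ with residue $\beta_D$ at each $D\in\mathcal D$ and residue zero at every other $E\ne H$. Up to a global sign, (7) then gives (8). ∎

## 6. Proof of Theorem C

**Construction.** Put $E_i=K(\mathcal X\setminus Z_{i-1}\text{ on }Z_i\setminus Z_{i-1})$. Localization gives fibre sequences
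$$K(\mathcal X\text{ on }Z_{i-1})\to K(\mathcal X\text{ on }Z_i)\to E_i.$$
These give maps $d:\pi_{j+1}E_i\to\pi_jE_{i-1}$ with $d^2=0$. The strata of level $i$ are disjoint closed subsets of $\mathcal X\setminus Z_{i-1}$, so $E_i$ is a direct sum indexed by them. Let $p_{\sigma_i}$ be the projectors onto the summands.

Since $\mathcal X$ is proper, flat and finitely presented, $R\Gamma$ preserves perfect complexes and commutes with base change. It gives $\epsilon:\pi_jE_0\to K_j(\Lambda)$ with $\epsilon d=0$. Define
$$\langle f\rangle_\sigma=\det\big(\epsilon\,p_{\sigma_0}\,d\,p_{\sigma_1}\cdots d\,p_{\sigma_n}\{f_0,\dots,f_n\}\big).$$
Every map in this formula commutes with base change. The reciprocity laws follow from $\sum_{\sigma_i}p_{\sigma_i}=1$, together with $d^2=0$ and $\epsilon d=0$.

**Formula (2).** Let $\Lambda=A$. Since $\dim Z_i\le i$, the filtration by the $Z_i$ maps to the filtration by dimension of support. The induced map
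$$\pi_jE_i\to\bigoplus_{\dim x=i}K_j(\mathcal X,x)$$
is localization at the finitely many $i$-dimensional points of $Z_i$. It takes the summand of $\sigma_i$ into the summands with $x\in\sigma_i$. Hence $\langle f\rangle_\sigma$ is the product of the elements $\partial_\xi\{f_0,\dots,f_n\}$ over the flags with $x_i\in\sigma_i$ for all $i$.

Fix such a flag and put $O=\mathcal O_{\mathcal X,x_n}$. By Proposition 3(2), $\partial_\xi$ is the sum of the maps $\partial_v^O$ over its branches.

Let $L$ be a lift of $k(x_n)$. The ring $O$ is artinian, so formal smoothness gives an $A$-homomorphism $L\to O$ inducing the identity on residue fields. Then $O$ is finite over $L$, and free by the fibrewise flatness criterion. Proposition 3(1) gives $\partial_v^O=\partial_v^L\circ\mathrm{Tr}_{O/L}$. Formula (2) now follows from (6).

**Uniqueness.** All the data descend to a finitely generated subring of $\Lambda$ [EGA, IV, §§8, 9, 11.2]. So we may assume that $\Lambda$ is noetherian.

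By Krull's intersection theorem, $\Lambda$ embeds in the product of the artinian rings $\Lambda_{\mathfrak p}/\mathfrak p^r\Lambda_{\mathfrak p}$. Each of these has a faithfully flat artinian local extension with algebraically closed residue field [EGA, $0_{\rm III}$, 10.3.1]. Thus base change and (2) determine $\langle f\rangle_\sigma$. ∎

**The case of curves.** Let $n=1$ and $\sigma_1=\mathcal X\setminus Z_0$. Suppose that $\sigma_0$ is a section in the smooth locus, with local parameter $t$. Then $\langle f,g\rangle_\sigma$ is the usual Contou-Carrère symbol of the expansions of $f$ and $g$ in $\Lambda((t))$. Indeed, both commute with base change and they agree over artinian rings with perfect residue field, so the uniqueness argument applies. Theorem C therefore contains the reciprocity law of [AP] and its extension to smooth families with marked sections.
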